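\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rot}{\mathrm{rot}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\lf}{{\bullet}}
\newcommand{\go}[1]{\xrightarrow{#1}}
\allowdisplaybreaks

\title{Sequential Access in Splay Trees Takes Fewer Than $5n$ Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A splay tree is a binary search tree that rotates each accessed element to the root.
By the sequential access theorem, visiting its $n$ elements from smallest to largest takes $O(n)$ rotations, whatever the initial tree is.
We prove that $\frac{134}{27}n<4.963n$ rotations always suffice, which improves the bound $5.5n$ of Kakimura and Terai.
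We also construct trees that need at least $4.786n$ rotations.
This disproves a conjecture of \'O~D\'unlaing that the best constant is $4.4146\ldots$.
\end{abstract}

\section{Introduction}

The time to find an element in a binary search tree is proportional to its depth.
The \emph{splay tree} of Sleator and Tarjan~\cite{ST85} imposes no bound on this depth.
Instead, it brings every accessed element to the root by a sequence of rotations, and thereby achieves amortized cost $O(\log n)$ per operation on a set of $n$ elements.

Some access sequences are much cheaper.
Tarjan's \emph{sequential access theorem}~\cite{Tarjan85} says that accessing all the elements in increasing order takes at most $10.8n$ rotations.
Elmasry~\cite{Elmasry04} gave another proof, with a bound of $4.5n$.
It was pointed out in~\cite{OD21,KT26} that this figure counts links rather than rotations; the rotation bound that it implies is given as $8n$ in~\cite{OD21} and as $9.5n$ in~\cite{KT26}.
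Kakimura and Terai~\cite{KT26} recently sharpened Elmasry's argument to obtain $5.5n$ rotations, which is the best earlier upper bound that we know of.

In the other direction, a lower bound of $(4-o(1))n$ appears in~\cite{KT26}.
A stronger one is due to \'O~D\'unlaing~\cite{OD21}.
He showed that complete binary trees take $(\alpha+o(1))n$ rotations, where $\alpha=2.4146\ldots$, and deduced that the worst-case asymptotic constant $\beta$ is at least $2+\alpha$.
He conjectured that $\beta=2+\alpha$.
The known range was therefore $4.4146\le\beta\le 5.5$.

Our main result lowers the upper bound to $\frac{134}{27}n$ (Theorem~\ref{thm:main}).
The proof first accounts exactly for the rotations near the root.
It then bounds the remaining ones by a potential that grows linearly in Elmasry's parameters, whereas the potentials of~\cite{Elmasry04,KT26} grow quadratically.
In Section~\ref{sec:LB}, we use the same exact accounting to raise the lower bound.
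Together, the two results give
\[
4.786\le\beta<4.963 .
\]
In particular, the conjecture $\beta=2+\alpha$ is false, and $4.5n$ is not an upper bound on the number of rotations.
The exact value of $\beta$ remains open.

\subsection{Other Related Work}

Further proofs of the sequential access theorem were given by Sundar~\cite{Sundar92} and \'O~D\'unlaing~\cite{OD10}.
Up to the constant, it also follows from the dynamic finger theorem~\cite{Cole00a,Cole00b}.
Related linear bounds for preorder and postorder sequences are proved in~\cite{LT19}, and nearly linear bounds for deque operations in~\cite{Sundar92,Pettie08}.

Much of this work is motivated by the dynamic optimality conjecture~\cite{ST85}, according to which no offline binary search tree algorithm beats splaying by more than a constant factor.
See Chmel et al.~\cite{Chmel26} for recent progress on it.

\section{Splay Trees}

We consider binary search trees on $\{1,\dots,n\}$, where $n\ge1$, and do not distinguish a vertex from its key.
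Suppose that $x$ is the left child of $y$.
A \emph{rotation} of the edge $xy$ puts $x$ in the place of $y$, makes $y$ the right child of $x$, and makes the former right subtree of $x$ the left subtree of $y$.
The case of a right child is symmetric.

\begin{definition}
To \emph{splay} a vertex $x$, apply the following operations as long as $x$ has a parent $y$.
Here $z$ denotes the parent of $y$, if there is one.
\begin{itemize}
\item \textbf{Zig.} If $y$ is the root, rotate $xy$.
\item \textbf{Zig--zig.} If $x$ and $y$ are children on the same side, rotate $yz$ and then $xy$.
\item \textbf{Zig--zag.} If $x$ and $y$ are children on opposite sides, rotate $xy$ and then $xz$.
\end{itemize}
\end{definition}

Thus splaying a vertex of depth $d$ takes exactly $d$ rotations.

\section{Main Theorem}

Let $\rot(T)$ be the total number of rotations performed when $1,2,\dots,n$ are splayed in this order, starting from the tree $T$.
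The constant discussed above is $\beta=\limsup_{n\to\infty}\max_{|T|=n}\rot(T)/n$.

\begin{theorem}\label{thm:main}
Every binary search tree $T$ with $n$ vertices satisfies $\rot(T)\le\frac{134}{27}\,n$.
\end{theorem}

\subsection{Preliminaries}

\paragraph*{Forests}
We describe splaying through the standard correspondence between binary trees and ordered forests, which Fredman, Sedgewick, Sleator, and Tarjan~\cite{FSST86} used to relate splay trees to pairing heaps.
From now on, a \emph{tree} is a nonempty ordered rooted tree unless it is called binary.
A \emph{forest} is a finite, possibly empty, sequence of trees, and a tree is also regarded as a forest of length one.
Commas denote concatenation, and $|F|$ is the number of vertices of $F$.

Let $\tr{F}$ be the tree obtained by placing a new root above the forest $F$, and write $\ch(\tr F)=F$.
The one-vertex tree is denoted by $\lf$.
The \emph{link} of two trees is
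\[
A\circ B=\tr{\ch(A),B},
\]
that is, the root of $B$ becomes the last child of the root of $A$.
We read $A\circ B\circ D$ as $(A\circ B)\circ D$.

For a forest $F=(A_1,\dots,A_m)$ with $m\ge1$, put
\[
F'=(\ch(A_1),\ A_2\circ A_3,\ A_4\circ A_5,\ \dots),
\]
where $A_m$ stays unlinked at the end if $m$ is even.
Since $|F'|=|F|-1$, we may define the \emph{cost} of a forest by $C(\emptyset)=0$ and $C(F)=m+C(F')$.

A binary tree $T$ whose root has left subtree $T_\ell$ and right subtree $T_r$ is encoded by the forest
$\cF(T)=(\cF(T_\ell),\tr{\cF(T_r)})$, where $\cF(\emptyset)=\emptyset$.
This is a size-preserving bijection between binary trees and forests.
The next lemma restates the description of the cost by spine lengths (see~\cite{OD21,KT26}).

\begin{lemma}\label{lem:forest}
Every nonempty binary search tree $T$ satisfies $\rot(T)=C(\cF(T))-1$.
\end{lemma}

\begin{proof}
After $t<n$ splays, the vertices $t+1,\dots,n$ form a binary subtree $S$.
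It is $T$ itself if $t=0$, and the right subtree of the root $t$ otherwise.
Let $y_1=t+1,y_2,\dots,y_m$ be the path from the smallest vertex of $S$ up to the root of $S$, and let $X_i$ be the right subtree of $y_i$.
Then $\cF(S)=(A_1,\dots,A_m)$ with $A_i=\tr{\cF(X_i)}$.
Splaying $y_1$ takes $m$ rotations, or $m-1$ if $t=0$.

We follow the forest that encodes the right subtree of $y_1$ during this splay.
Initially it is $\ch(A_1)$.
After the zig--zig on $y_1,y_{2i},y_{2i+1}$, the right child of $y_1$ is $y_{2i}$.
The left subtree of $y_{2i}$ is the previous right subtree of $y_1$, and its right child is $y_{2i+1}$, with subtrees $X_{2i}$ and $X_{2i+1}$.
Hence this operation appends $A_{2i}\circ A_{2i+1}$ to the forest.
If $m$ is even, the last operation (a zig if $t=0$, and a zig--zag otherwise) appends $A_m$.
If $m$ is odd and $t\ge1$, the last zig leaves the right subtree of $y_1$ unchanged.
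So the splay ends with the forest $\cF(S)'$, and the lemma follows by summing over $t$.
\end{proof}

\paragraph*{The reduced cost}
We now pass to a process in which an unlinked last tree is split off and treated on its own.

\begin{definition}
The \emph{reduced cost} $R$ is given by $R(\emptyset)=0$ and, for $F=(A_1,\dots,A_m)$ with $m\ge1$,
\[
R(F)=
\begin{cases}
\frac{m-1}{2}+R(F') & \text{if $m$ is odd},\\[2pt]
R(A_1,\dots,A_{m-1})+R(A_m) & \text{if $m$ is even}.
\end{cases}
\]
\end{definition}

For a single tree $A$, we have $R(A)=R(\ch(A))$ and $C(A)=1+C(\ch(A))$.

\begin{lemma}\label{lem:identity}
For every forest $F$ and every tree $A$,
\[
C(F,A)=2|F|+2R(F)+C(A).
\]
\end{lemma}

\begin{proof}
We use induction on $|F|$, the empty forest being trivial.
Let $F$ have $m\ge1$ trees.
If $m$ is odd, then $(F,A)'=(F',A)$, and so
\[
C(F,A)=(m+1)+2(|F|-1)+2R(F')+C(A)=2|F|+2R(F)+C(A).
\]
If $m$ is even, write $F=(G,B)$, where $B$ is a tree.
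Then $(F,A)'=(G',B\circ A)$.
The induction hypothesis for $G'$ and for $\ch(B)$ gives
\begin{align*}
C(F,A)&=(m+1)+2(|G|-1)+2R(G')+C(B\circ A),\\
C(B\circ A)&=1+C(\ch(B),A)=1+2(|B|-1)+2R(B)+C(A).
\end{align*}
The claim follows because $2R(F)=(m-2)+2R(G')+2R(B)$.
\end{proof}

\subsection{Main Proof}

By Lemma~\ref{lem:identity}, it remains to bound $R$.
We color a vertex once it has become a root, and measure the lengths of colored paths.
This device and the parameters $g$ and $h$ below are due to Elmasry~\cite{Elmasry04}, and are also used in~\cite{KT26}.
The roots of a forest are considered to be siblings of one another.

\begin{definition}
A \emph{colored forest} is a forest in which some vertices, possibly none, are colored, subject to the following condition.
\begin{itemize}
\item[(C1)] The parent and the next sibling of a colored vertex are colored, whenever they exist.
\end{itemize}
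For a colored vertex $x$, let $g(x)=1$ if $x$ has no colored child, and otherwise let $g(x)=1+g(y)$, where $y$ is the last child of $x$.
Let $h(x)=g(z)$ if $x$ is immediately preceded by a colored sibling $z$, and let $h(x)=0$ otherwise.
We further require the following.
\begin{itemize}
\item[(C2)] Every colored vertex $x$ satisfies $h(x)\le g(x)$.
\end{itemize}
\end{definition}

The potential is scaled so that $27$ units pay for one unit of reduced cost.
Define
\[
w(0)=0,\quad w(1)=27,\quad w(2)=1,\quad w(3)=w(4)=40,\quad w(p+2)=w(p)+27\quad(p\ge3).
\]
Next define $u(p,q)$ for $0\le p\le q$ and $q\ge1$.
For $q\le4$, its values are listed in Table~\ref{tab:u}.
For $q\ge5$, let
\begin{equation}\label{eq:u}
u(p,q)=
\begin{cases}
w(p) & \text{if $p<q$},\\
w(p)+18 & \text{if $p=q$ is odd},\\
w(p)+36 & \text{if $p=q$ is even}.
\end{cases}
\end{equation}

\begin{table}[ht]
\centering
$\begin{array}{c|rrrrrr}
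 & p=0 & 1 & 2 & 3 & 4 & 5\\ \hline
q=1 & 0 & 40\\
q=2 & 26 & 27 & 53\\
q=3 & -13 & 27 & 1 & 52\\
q=4 & -13 & 27 & 14 & 40 & 76\\ \hline
q=5 & 0 & 27 & 1 & 40 & 40 & 85
\end{array}$
\caption{The values $u(p,q)$. The last row is computed from~\eqref{eq:u}.}
\label{tab:u}
\end{table}

The \emph{outer path} of a nonempty forest starts at the last root and repeatedly moves to the last child until it reaches a leaf.

\begin{definition}
The \emph{potential} of a vertex $x$ in a colored forest is
\[
\Phi(x)=
\begin{cases}
40 & \text{if $x$ is uncolored},\\
0 & \text{if $x$ is colored and lies on the outer path},\\
u(h(x),g(x)) & \text{otherwise}.
\end{cases}
\]
The potential $\Phi(F)$ of a colored forest $F$ is the sum of the potentials of its vertices.
\end{definition}

\begin{lemma}\label{lem:main}
Every colored forest $F$ satisfies $27R(F)\le\Phi(F)$.
\end{lemma}

We first deduce the theorem from this lemma.

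\begin{proof}[Proof of Theorem~\ref{thm:main}]
Leaving all the vertices uncolored, we obtain $R(G)\le\frac{40}{27}|G|$ for every forest $G$.
We show $C(F)\le\frac{134}{27}|F|$ by induction on $|F|$.
Write a nonempty forest as $F=(G,A)$, where $A$ is a tree.
Lemma~\ref{lem:identity} gives
\[
C(F)=2|G|+2R(G)+1+C(\ch(A))
\le\tfrac{134}{27}|G|+1+\tfrac{134}{27}(|A|-1)\le\tfrac{134}{27}|F|.
\]
Now apply Lemma~\ref{lem:forest}.
\end{proof}

Lemma~\ref{lem:main} rests on two statements, which are proved in Sections~\ref{sec:free} and~\ref{sec:odd}.
In both, vertices keep their colors when the forest is split or rearranged.

\begin{lemma}\label{lem:free}
Let $F=(A_1,\dots,A_m)$ be a nonempty colored forest.
\begin{enumerate}
\item[\textup{(a)}] If some root is uncolored, then coloring the last uncolored root gives a colored forest of potential at most $\Phi(F)$.
\item[\textup{(b)}] If all the roots are colored and $m$ is even, then $G=(A_1,\dots,A_{m-1})$ and $A_m$ are colored forests, and $\Phi(G)+\Phi(A_m)\le\Phi(F)$.
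\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:odd}
Let $F$ be a colored forest with $2k+1$ roots, all of them colored.
Then $F'$ is a colored forest, and $\Phi(F)-\Phi(F')\ge27k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Use induction on $|F|$ plus the number of uncolored vertices.
The claim holds for the empty forest.
If some root is uncolored, apply Lemma~\ref{lem:free}(a), noting that $R$ does not depend on the colors.
Otherwise, apply Lemma~\ref{lem:free}(b) or Lemma~\ref{lem:odd}, according to the parity of the number of roots, together with the corresponding case in the definition of $R$.
\end{proof}

\paragraph*{Comparison with earlier analyses}
In~\cite{Elmasry04,KT26}, the main term of the potential is $h(x)^2/2$, and a zig--zig in the middle of the search path is paid for by the two vertices that it links.
Our proof differs in two ways.
First, Lemma~\ref{lem:identity} handles the rotations at the top of the search path with no loss.
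Second, an individual link need not pay for itself.
It may pass a debt to the next link of the same step, and the last link settles the debt, because it moves a vertex onto the outer path and so releases its whole potential.
This is why linear growth of $u$ suffices.
The particular numbers have no meaning beyond being a solution of the linear inequalities verified below.

\subsection{Proof of Lemma~\ref{lem:free}}\label{sec:free}

(a) Let $x$ be the last uncolored root.
By (C1), its children and its earlier siblings are uncolored.
Coloring $x$ therefore preserves (C1) and gives $(h(x),g(x))=(0,1)$.
As $u(0,1)=0$, the potential of $x$ drops from $40$ to $0$.

The only other vertex affected is the next sibling $y$ of $x$, if there is one.
The value $h(y)$ changes from $0$ to $1\le g(y)$, so (C2) is preserved.
The difference $u(1,q)-u(0,q)$ equals $40,1,40,40$ for $q=1,2,3,4$, and equals $27$ for $q\ge5$.
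Hence the potential of $y$ rises by at most $40$.

\medskip
(b) Splitting changes no value of $g$ or $h$, except that $h$ becomes $0$ at the root of $A_m$.
So (C1) and (C2) hold in both parts.
The root of $A_m$ has potential $0$ before and after the split.

Consequently, the only potentials that change are those of the colored vertices on the outer path of $G$, which become $0$.
By (C1), these vertices form an initial segment of that path, and their $g$-values are $a,a-1,\dots,1$ for some $a\ge1$.
The value $\min_p u(p,q)$ equals $0,26,-13,-13$ for $q=1,2,3,4$, and equals $0$ for $q\ge5$.
All partial sums of this sequence are nonnegative.
Thus the total potential of these vertices in $F$ was nonnegative.
\qed

\subsection{Proof of Lemma~\ref{lem:odd}}\label{sec:odd}

The balance that one link passes to the next is described by the function
\[
\tau(1)=\tau(2)=27,\qquad \tau(p)=27-w(p)\quad(p\ge3).
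\]
In particular, $\tau(3)=\tau(4)=-13$.
We begin with the inequality needed for the last link of a step.

\begin{lemma}\label{lem:last}
If $1\le p\le q$, then $\min\{u(0,p),\tau(p)\}+u(p,q)\ge27$.
\end{lemma}

\begin{proof}
By inspection, $\min\{u(0,p),\tau(p)\}=27-w(p)$ and $u(p,q)\ge w(p)$ for all $1\le p\le q$.
\end{proof}

For the other links, let $1\le p\le q\le r$ and put
\begin{align*}
I(p,q,r)&=u(0,p)+u(p,q)-u(p-1,r+1),\\
M(p,q,r)&=\tau(p)+u(p,q)-u(p+1,r+1),\\
L(q,r)&=u(q,r)-u(q-1,r).
\end{align*}
The term $I$ is used for the initial link and $M$ for a middle link.
The term $L$ is the potential lost by the root that becomes a child.

\begin{lemma}\label{lem:pair}
If $1\le p\le q\le r$, then
\[
\min\{I(p,q,r),M(p,q,r)\}+L(q,r)\ge27+\tau(r).
\]
\end{lemma}

\begin{proof}
The twenty triples with $r\le4$ are evaluated in Table~\ref{tab:check}.

\begin{table}[ht]
\centering
$\begin{array}{c|cccc}
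(p,q) & r=1 & r=2 & r=3 & r=4\\ \hline
(1,1) & (14,14,40) & (53,66,1) & (53,53,40) & (40,66,40)\\
(1,2) & & (40,53,26) & (40,40,-26) & (27,53,-13)\\
(2,2) & & (52,28,26) & (52,40,-26) & (52,40,-13)\\
(1,3) & & & (40,40,51) & (27,53,26)\\
(2,3) & & & (0,-12,51) & (0,-12,26)\\
(3,3) & & & (25,-37,51) & (38,-1,26)\\
(1,4) & & & & (27,53,36)\\
(2,4) & & & & (13,1,36)\\
(3,4) & & & & (26,-13,36)\\
(4,4) & & & & (23,-22,36)\\ \hline
27+\tau(r) & 54 & 54 & 14 & 14
\end{array}$
\caption{The values $(I,M,L)$ for $r\le4$, computed from Table~\ref{tab:u}.}
\label{tab:check}
\end{table}

Now let $r\ge5$.
The right-hand side is then $54-w(r)\le-13$.
From the definitions,
\begin{equation}\label{eq:diag}
u(s,s)-w(s-1)\ge36\qquad(s\ge3),
\end{equation}
since this difference is $51$ for $s=3$, is $36$ for even $s\ge4$, and is $45$ for odd $s\ge5$.
In particular, $L(r,r)\ge36$.
For $q<r$, we have $L(q,r)=w(q)-w(q-1)$.
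Hence $L=-26$ if $q=2$, and $L\ge0$ otherwise.

\medskip\noindent\textbf{The bound on $I+L$.}
We have $I\ge u(0,p)+w(p)-w(p-1)$.
This is $27,0,26,-13$ for $p=1,2,3,4$, and is nonnegative for $p\ge5$.
So $I+L\ge-13$ if $q\ne2$.
If $q=2$, then $I$ is $27$ or $52$, and $I+L\ge1$.

\medskip\noindent\textbf{The bound on $M+L$ when $p=r$.}
Here $p=q=r$, and
\[
M+L-\tau(r)=2u(r,r)-u(r+1,r+1)-w(r-1).
\]
For odd $r$, this equals $2(w(r)+18)-(w(r)+36)-(w(r)-27)=27$.
For even $r$, it equals $2(w(r)+36)-(w(r)+45)-w(r)=27$.

\medskip\noindent\textbf{The bound on $M+L$ when $p<r$.}
Here $u(p+1,r+1)=w(p+1)$.
For $(p,q)=(1,1),(1,2),(2,2)$, the value of $M+L$ is $93,27,14$, respectively, which is enough.
So assume $q\ge3$.
The required inequality can be written as
\[
\bigl(\tau(p)+u(p,q)-27\bigr)+L(q,r)+\bigl(w(r)-w(p+1)\bigr)\ge27 .
\]
The first term is nonnegative by Lemma~\ref{lem:last}, and the second because $q\ne2$.
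The third is nonnegative because $w(s)=\max_{j\le s}w(j)$ for every $s\ge3$.
At least one of the following cases applies.
\begin{itemize}
\item If $q=r$, the second term is at least $36$.
\item If $p=q<r$, the first two terms sum to $u(p,p)-w(p-1)$, which is at least $36$ by~\eqref{eq:diag}.
\item If $r\ge p+3$, the third term is at least $w(r)-w(r-2)=27$.
\item If $(q,r)=(p+1,p+2)$, the last two terms sum to $w(r)-w(r-2)=27$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:odd}]
If $k=0$, the step deletes a root of potential $0$ and changes nothing else.
Let $k\ge1$, and let $y_1,\dots,y_{2k+1}$ be the roots of $F$.
Put $a_j=g(y_j)$ and $a_0=0$.
Then $h(y_j)=a_{j-1}$, and (C2) gives $1\le a_1\le\dots\le a_{2k+1}$.

In $F'$, the vertex $y_{2i+1}$ is the last child of $y_{2i}$, and the roots $y_2,y_4,\dots,y_{2k}$ follow the former children of $y_1$.
So (C1) is preserved.
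Observe that in $F$ the last child of $y_j$ is colored and has $g$-value $a_j-1$ if $a_j\ge2$, while $y_j$ has no colored child if $a_j=1$.
Therefore, for $1\le i\le k$, the values of $(h,g)$ in $F'$ are
\[
(a_{2i}-1,\ a_{2i+1})\ \text{ at }y_{2i+1}
\qquad\text{and}\qquad
(b_i,\ a_{2i+1}+1)\ \text{ at }y_{2i},
\]
where $b_1=a_1-1$, and $b_i=a_{2i-1}+1$ for $i\ge2$.
The values at all the other colored vertices are unchanged, so (C2) is preserved as well.

The outer path of $F'$ consists of $y_{2k}$ followed by the outer path of $F$.
It follows that
\begin{equation}\label{eq:drop}
\Phi(F)-\Phi(F')=\sum_{j=1}^{2k}u(a_{j-1},a_j)
-\sum_{i=1}^{k-1}\bigl(u(b_i,a_{2i+1}+1)+u(a_{2i}-1,a_{2i+1})\bigr).
\end{equation}
Put $c_1=u(0,a_1)$, and $c_i=\tau(a_{2i-1})$ for $2\le i\le k$.
For $1\le i<k$, apply Lemma~\ref{lem:pair} to $(a_{2i-1},a_{2i},a_{2i+1})$, using $I$ if $i=1$ and $M$ otherwise.
This gives
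\[
c_i+u(a_{2i-1},a_{2i})+u(a_{2i},a_{2i+1})-u(b_i,a_{2i+1}+1)-u(a_{2i}-1,a_{2i+1})\ge27+c_{i+1}.
\]
Lemma~\ref{lem:last} gives $c_k+u(a_{2k-1},a_{2k})\ge27$.
When these $k$ inequalities are added, $c_2,\dots,c_k$ cancel, and we find that~\eqref{eq:drop} is at least $27k$.
\end{proof}

\section{Lower Bound}\label{sec:LB}

We now show that the constant in Theorem~\ref{thm:main} is within $0.18$ of the best possible.

\begin{theorem}\label{thm:LB}
For every sufficiently large $n$, some binary search tree $T$ with $n$ vertices satisfies $\rot(T)\ge4.786\,n$.
\end{theorem}

In our notation, \'O~D\'unlaing's example~\cite{OD21} is a path followed by $2^k$ one-vertex trees, which are linked in a balanced way while the path is being deleted.
We keep this first phase, but replace some of the one-vertex trees by slightly larger ones.
They are chosen so that the tree produced by the first phase still has a large reduced cost.

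\begin{lemma}\label{lem:super}
For every forest $F$ and every tree $B$, we have $R(F,B)\ge R(F)+R(B)$.
In particular, $R(A\circ B)\ge R(A)+R(B)$ for all trees $A$ and $B$.
\end{lemma}

\begin{proof}
The second claim is the first one with $F=\ch(A)$.
We prove the first by induction on $|F|$.
Equality holds if $F$ is empty or has an odd number of trees.
Otherwise, write $F=(G,A)$, where $G$ has $2k+1$ trees.
The induction hypothesis for $G'$ and for $\ch(A)$ gives
\[
R(F,B)=k+1+R(G',A\circ B)\ge k+1+R(G')+R(A)+R(B)=1+R(F)+R(B).\qedhere
\]
\end{proof}

Let $Y_1,Y_2,\dots$ be trees.
When $b-a+1$ is a power of two, define $Y_{a:b}$ by $Y_{a:a}=Y_a$ and, for $a<b$, by $Y_{a:b}=Y_{a:c}\circ Y_{c+1:b}$ with $c=(a+b-1)/2$.
A tree is a \emph{$k$-product} if it equals $Y_{1:2^k}$ for some trees $Y_1,\dots,Y_{2^k}$.
The link of two $k$-products is a $(k+1)$-product.

For $0\le j\le11$, define $\pi_j=\pi_j(Y_1,\dots,Y_j)$ by $\pi_0=\emptyset$ and
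\[
\pi_j=
\begin{cases}
Y_{1:j} & (j=1,2,4,8),\\
Y_1\circ Y_{2:j} & (j=3,5,9),\\
Y_{1:2}\circ Y_{3:j} & (j=6,10),\\
Y_1\circ(Y_{2:3}\circ Y_{4:j}) & (j=7,11).
\end{cases}
\]

\begin{definition}
A tree $X$ is a \emph{$j$-gadget with gain $\gamma$} if, for all trees $Y_1,\dots,Y_j$,
\[
R(X\circ Y_1\circ\dots\circ Y_j)\ge\gamma+R(\pi_j(Y_1,\dots,Y_j)).
\]
\end{definition}

Thus a $0$-gadget with gain $\gamma$ is simply a tree of reduced cost at least $\gamma$.
Let $U=\tr{\lf}$ and $V=\tr{U}$.
Table~\ref{tab:gadgets} defines trees $G_j$ and integers $\gamma_j$ and $d(j)$.

\begin{table}[ht]
\centering
$\begin{array}{r|l|c|r|c}
j & G_j & |G_j| & \gamma_j & d(j)\\ \hline
0 & \tr{\lf,U} & 4 & 0 & 0\\
1 & \tr{\lf,U} & 4 & 1 & 1\\
2 & \tr{\lf,\lf,U} & 5 & 2 & 1\\
3 & \tr{U,U} & 5 & 4 & 2\\
4 & \tr{\lf,\lf,U} & 5 & 4 & 1\\
5 & \tr{\lf,U} & 4 & 5 & 2
\end{array}
\qquad
\begin{array}{r|l|c|r|c}
j & G_j & |G_j| & \gamma_j & d(j)\\ \hline
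6 & \tr{\lf,\lf,\lf,\lf,U} & 7 & 9 & 1\\
7 & \tr{\lf,\lf,\lf,G_3} & 9 & 12 & 3\\
8 & \tr{\lf,\lf,U} & 5 & 8 & 1\\
9 & \tr{U,\lf,\lf,U} & 7 & 12 & 2\\
10 & \tr{U,\lf,U} & 6 & 11 & 1\\
11 & \tr{U,G_3} & 8 & 14 & \text{--}
\end{array}$
\caption{The basic gadgets.}
\label{tab:gadgets}
\end{table}

\begin{lemma}\label{lem:gadgets}
For $0\le j\le11$, the tree $G_j$ is a $2$-product and a $j$-gadget with gain $\gamma_j$.
\end{lemma}

\begin{proof}
Every tree other than $\lf$ is a $1$-product.
Each $G_j$ is the link of two such trees, because its root has at least two children and the last of them is not a leaf.
So $G_j$ is a $2$-product.

The gain for $j=0$ is trivial.
For $j\ge1$, write $F\go{k}F'$ when $F$ has $2k+1$ trees, so that $R(F)=k+R(F')$.
The tree $G_j\circ Y_1\circ\dots\circ Y_j$ has the same reduced cost as the forest $F_j=(\ch(G_j),Y_1,\dots,Y_j)$.
Using $\lf\circ\lf=U$ and $\lf\circ U=V$, we compute
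\begin{align*}
F_1&\go1(U\circ Y_1)\go0(\lf,\pi_1),\\
F_2&\go2(V,\pi_2),\\
F_3&\go2(\lf,U\circ Y_1,Y_{2:3})\go1(U\circ Y_1\circ Y_{2:3})\go0(\lf,Y_1,Y_{2:3})\go1(\pi_3),\\
F_4&\go3(V,Y_{1:2},Y_{3:4})\go1(U,\pi_4),\\
F_5&\go3(U\circ Y_1,Y_{2:3},Y_{4:5})\go1(\lf,Y_1,Y_{2:5})\go1(\pi_5),\\
F_6&\go5(U,V,Y_{1:2},Y_{3:4},Y_{5:6})\go2(\lf,V\circ Y_{1:2},Y_{3:6})\\
&\go1(V\circ Y_{1:2}\circ Y_{3:6})\go0(U,Y_{1:2},Y_{3:6})\go1(\lf,\pi_6),\\
F_7&\go5(U,G_3\circ Y_1,Y_{2:3},Y_{4:5},Y_{6:7})\go2(\lf,G_3\circ Y_1\circ Y_{2:3},Y_{4:7})\\
&\go1(G_3\circ Y_1\circ Y_{2:3}\circ Y_{4:7})\go0(\ch(G_3),Y_1,Y_{2:3},Y_{4:7}),\\
F_8&\go5(V,Y_{1:2},Y_{3:4},Y_{5:6},Y_{7:8})\go2(U,Y_{1:4},Y_{5:8})\go1(\lf,\pi_8),\\
F_9&\go6(\lf,U,U\circ Y_1,Y_{2:3},Y_{4:5},Y_{6:7},Y_{8:9})\go3(U\circ(U\circ Y_1),Y_{2:5},Y_{6:9})\\
&\go1(\lf,U\circ Y_1,Y_{2:9})\go1(U\circ Y_1\circ Y_{2:9})\go0(\lf,Y_1,Y_{2:9})\go1(\pi_9),\\
F_{10}&\go6(\lf,V,Y_{1:2},Y_{3:4},Y_{5:6},Y_{7:8},Y_{9:10})\go3(V\circ Y_{1:2},Y_{3:6},Y_{7:10})\\
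&\go1(U,Y_{1:2},Y_{3:10})\go1(\lf,\pi_{10}),\\
F_{11}&\go6(\lf,G_3\circ Y_1,Y_{2:3},Y_{4:5},Y_{6:7},Y_{8:9},Y_{10:11})\\
&\go3(G_3\circ Y_1\circ Y_{2:3},Y_{4:7},Y_{8:11})\go1(\ch(G_3),Y_1,Y_{2:3},Y_{4:11}).
\end{align*}
For $j\ne7,11$, the labels sum to $\gamma_j$, and the final forest has reduced cost at least $R(\pi_j)$.
For $j=7,11$, the labels sum to $\gamma_j-4$.
The case $j=3$, applied to the trees $Y_1,Y_{2:3},Y_{4:j}$, then shows that the final forest has reduced cost at least $4+R(\pi_j)$.
\end{proof}

Gadgets can be combined into larger ones.

\begin{lemma}\label{lem:compose}
Let $0\le j\le10$.
If $A$ is a $(j+1)$-gadget with gain $\gamma$ and $B$ is a $d(j)$-gadget with gain $\delta$, then $A\circ B$ is a $j$-gadget with gain $\gamma+\delta$.
\end{lemma}

\begin{proof}
Given $Y_1,\dots,Y_j$, let $d=d(j)$, and define a sequence of $d$ trees by
\[
(E_1,\dots,E_d)=
\begin{cases}
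\emptyset & (j=0),\\
(\pi_j(Y_1,\dots,Y_j)) & (j=1,2,4,6,8,10),\\
(Y_1,Y_{2:j}) & (j=3,5,9),\\
(Y_1,Y_{2:3},Y_{4:7}) & (j=7).
\end{cases}
\]
In each case, the definition of $\pi$ gives
\[
\pi_{j+1}(B,Y_1,\dots,Y_j)=B\circ E_1\circ\dots\circ E_d
\quad\text{and}\quad
\pi_d(E_1,\dots,E_d)=\pi_j(Y_1,\dots,Y_j).
\]
Using the assumption on $A$ and then the assumption on $B$, we obtain
\[
R(A\circ B\circ Y_1\circ\dots\circ Y_j)\ge\gamma+R(B\circ E_1\circ\dots\circ E_d)\ge\gamma+\delta+R(\pi_j(Y_1,\dots,Y_j)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
For $i,j\ge0$ with $i+j\le11$, define
\[
Z_{0,j}=G_j,\qquad Z_{i,j}=Z_{i-1,j+1}\circ Z_{i-1,d(j)}\quad(i\ge1).
\]
This is well defined because $d(j)\le j$.
By Lemmas~\ref{lem:gadgets} and~\ref{lem:compose}, $Z_{i,j}$ is an $(i+2)$-product and a $j$-gadget.
Its size and its gain are the sums of those of the basic gadgets from which it is built.

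Let $Z=Z_{11,0}$.
Unfolding the recursion $i$ times expresses $Z$ through $m_{i,j}$ copies of $Z_{11-i,j}$ for $0\le j\le i$.
In each unfolding, an index $j$ is replaced by the two indices $j+1$ and $d(j)$.
The resulting numbers are given in Table~\ref{tab:counts}, whose last row yields
\[
|Z|=\sum_j m_{11,j}|G_j|=9509,
\qquad
R(Z)\ge\sum_j m_{11,j}\gamma_j=5055 .
\]

\begin{table}[ht]
\centering
$\begin{array}{r|rrrrrrrrrrrr}
i\backslash j&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
0&1\\
1&1&1\\
2&1&2&1\\
3&1&4&2&1\\
4&1&7&5&2&1\\
5&1&14&9&5&2&1\\
6&1&26&20&9&5&2&1\\
7&1&53&37&20&9&5&2&1\\
8&1&102&78&38&20&9&5&2&1\\
9&1&207&149&80&38&20&9&5&2&1\\
10&1&406&308&154&80&38&20&9&5&2&1\\
11&1&821&600&317&154&80&38&20&9&5&2&1
\end{array}$
\caption{The multiplicities $m_{i,j}$.}
\label{tab:counts}
\end{table}

Put $W_0=Z$ and $W_{\ell+1}=W_\ell\circ W_\ell$.
Then $|W_\ell|=9509\cdot2^\ell$, and $R(W_\ell)\ge5055\cdot2^\ell$ by Lemma~\ref{lem:super}.
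Moreover, $W_\ell$ is a $k$-product for $k=13+\ell$, say $W_\ell=Y_{1:2^k}$.
Let $P_0=\emptyset$ and $P_{s+1}=\tr{P_s}$, so that $P_s$ is a path with $s$ vertices.
We have
\[
(P_k,Y_1,\dots,Y_{2^k})\go{2^{k-1}}(P_{k-1},Y_{1:2},Y_{3:4},\dots)\go{2^{k-2}}\cdots\go{1}(W_\ell).
\]
Hence the tree $K=\tr{P_k,Y_1,\dots,Y_{2^k}}$ satisfies
\[
R(K)=2^k-1+R(W_\ell)\ge13247\cdot2^\ell-1,
\qquad
|K|=9509\cdot2^\ell+\ell+14 .
\]
Since $13247/9509>1.393$, we can fix $\ell$ so that $R(K)/|K|>1.393$.

Given $n$, let $F$ be a forest with $n-1$ vertices that consists of $\lfloor(n-1)/|K|\rfloor$ copies of $K$ followed by one-vertex trees.
Let $T$ be the binary search tree with $\cF(T)=(F,\lf)$.
Lemmas~\ref{lem:forest}, \ref{lem:identity}, and~\ref{lem:super} give
\[
\rot(T)=2(n-1)+2R(F)\ge\Bigl(2+\frac{2R(K)}{|K|}\Bigr)n-O(1).
\]
This is at least $4.786n$ for all sufficiently large $n$.
\end{proof}

\end{document}
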